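\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem*{claim*}{Claim}
\newtheorem*{defn*}{Definition}

\title{On the maximal anti-Ramsey theorem of Buci\'c, Chen, and Ma:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n,e,H)$ be the fewest colors with which some graph with $n$ vertices and at least $e$ edges can be edge-colored so that all its copies of $H$ are rainbow. Settling a conjecture of Burr, Erd\H{o}s, Graham, and S\'os for odd cycles of length at least nine, Buci\'c, Chen, and Ma proved that
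$$f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}{4}}+o(n^2)$$
whenever $k\ge4$ is fixed and $n^2/4<e\le\binom n2$. We give a short, self-contained proof of this formula in the whole range. It rests on one extremal choice of a subgraph and two applications of the handshake lemma.
\end{abstract}

\section{Introduction}

\noindent Ramsey's theorem \cite{Ramsey} says that a large complete graph whose edges are colored with few colors contains a monochromatic copy of any given graph. Anti-Ramsey theory, which goes back to Erd\H{o}s, Simonovits, and S\'os \cite{ESS}, looks instead for \emph{rainbow} subgraphs, those on which no color is repeated. Its classical problem is to find how many colors force one rainbow copy of a graph $H$. Burr, Erd\H{o}s, Graham, and S\'os \cite{BEGS} asked how many colors are needed if all copies of $H$ are to be rainbow.

\begin{defn*}
The \emph{maximal anti-Ramsey function} $f(n,e,H)$ is the least number of colors in an edge-coloring of a graph with $n$ vertices and at least $e$ edges under which every copy of $H$ is rainbow.
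\end{defn*}

A bipartite graph has no odd cycle, so for $H=C_{2k+1}$ one color is enough up to $e=\lfloor n^2/4\rfloor$. With one more edge, the number of colors needed is bounded for $C_3$, linear for $C_5$, and quadratic from $C_7$ onwards (see \cite{BEGS}). Two disjoint cliques of nearly equal size, colored from a common palette, suggested the following value in the quadratic case.

\begin{conjecture}[\cite{BEGS}]\label{conj}
For each fixed $k\ge3$, we have $f(n,\lfloor n^2/4\rfloor+1,C_{2k+1})=n^2/8+o(n^2)$.
\end{conjecture}

\noindent Buci\'c, Chen, and Ma proved this for $k\ge4$, as the first case of a formula valid at every density.

\begin{theorem}[{\cite[Theorem 1.2]{BCM}}]\label{main}
Fix $k\ge4$. Uniformly over $\lfloor n^2/4\rfloor+1\le e\le\binom n2$,
$$f(n,e,C_{2k+1})=\frac e2+\frac n2\sqrt{e-\frac{n^2}{4}}+o(n^2).$$
\end{theorem}

Much has been added since. Shahab \cite{Shahab} proved Conjecture~\ref{conj} for $C_7$ and formalized the argument of \cite{BCM} in Lean. Shen and Zhang \cite{SZ} determined $f(n,e,C_{2k+1})$ exactly for each fixed $k\ge3$ and all large $n$. They also describe another solution for $C_7$ by Plasma AI, and work of Davis on $C_7$ at higher densities and on exact values near $e=n^2/4$; we rely on their account of these results.

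The purpose of this note is a simpler proof of Theorem~\ref{main}. The proof in \cite{BCM} uses an induction with careful square-root estimates, two long lemmas on short paths, and the book theorem of Edwards and of Khad\v{z}iivanov and Nikiforov \cite{KN}. It also needs five cycle constructions when $e$ is close to $n^2/4$. The exact result of \cite{SZ} is stronger, and its proof involves a stability analysis. Here the induction becomes a single extremal choice, and each of the two long lemmas becomes a short degree count. Near $n^2/4$, one way of closing a cycle serves for all graphs in which the general argument fails. No result from the literature is assumed.

\medskip

\noindent\textbf{Notation.} We write $|G|$, $e(G)$, and $\delta(G)$ for the order, number of edges, and minimum degree of $G$, and $N(x)$ and $d(x)$ for the neighborhood and degree of a vertex. The length of a path counts its edges. A graph $G$ with $n$ vertices and $e$ edges is \emph{dense} if $e>n^2/4$, and in that case we put
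$$s=s(G):=\sqrt{e-\frac{n^2}{4}},\qquad a=a(G):=\frac n2+s.$$
Then $0<s<n/2$, and the main term of Theorem~\ref{main} is
\begin{equation}\label{eq:target}
\frac e2+\frac{ns}{2}=\frac{a^2}{2}=e-\frac12\Big(\frac n2-s\Big)^2 .
\end{equation}
A set of edges is \emph{compatible} if every two of its members lie on a common $C_{2k+1}$.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:sketch} outlines the argument and says which ideas come from earlier work. Section~\ref{sec:lemmas} contains two lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{main}.

\section{Proof sketch}\label{sec:sketch}

\noindent The upper bound is the two-clique construction of \cite{BEGS}. For the lower bound we find a compatible set of about $a^2/2$ edges, all of which must have different colors. By Lemma~\ref{lem:degree}, we may assume that the minimum degree is at least about $n/2-(1-\eps)s$. We then ask whether every path of length $2k-3$ can be closed into a $C_{2k+1}$.

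If so, we take a set of about $a$ vertices with pairwise distances at most three (Lemma~\ref{lem:close}). The edges meeting it form a compatible set of the right size.

If not, the ends of a path that cannot be closed have neighborhoods $X$ and $Y$ such that, apart from boundedly many exceptions, no vertex has neighbors in both. Counting degrees shows that $s=O(\sqrt n)$ and that $X$ and $Y$ nearly bisect the graph. As the graph is not bipartite, some edge $uv$ has both ends well joined to the same set, say $X$. Almost all edges meeting $X$ are then compatible, through cycles that use $uv$. We do not need to know whether the graph resembles two cliques or a complete bipartite graph.

The plan of raising the minimum degree, finding vertices within distance three, and closing with a path of length four is due to Buci\'c, Chen, and Ma \cite{BCM}. Lemma~\ref{lem:close} is their Lemma~3.1 up to lower-order terms, with a different proof, and our Case~1 is their cycle construction. A stronger, weighted relative of that lemma is due to Davis (see \cite[Section 3.2.2]{SZ}). Near $e=n^2/4$, both \cite[Section 4]{BCM} and \cite[Lemma 2.1]{SZ} extract structure from two vertices not joined by a suitable path of length at most three. The latter also corrects parity with an edge inside one side of a cut. Our Case~2 applies these ideas to a missing path of length four, so that the same two sets $X,Y$ give both the edge count and the structure.

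\section{Preliminary degree and distance lemmas}\label{sec:lemmas}

\noindent The first lemma provides a large minimum degree at a small cost in $a$.

\begin{lemma}\label{lem:degree}
Let $0<\eps<1$. Every dense graph $G$ has a dense subgraph $H$ with
$$a(H)\ge(1-\eps)a(G)\qquad\text{and}\qquad \delta(H)\ge\frac{|H|}{2}-(1-\eps)s(H)-\frac12 .$$
\end{lemma}

\begin{proof}
Put $\lambda:=(1-\eps)/2$, and choose a dense subgraph $H$ maximizing $s(H)+\lambda|H|$. Then
$$a(H)\ge s(H)+\lambda|H|\ge s(G)+\lambda|G|\ge(1-\eps)a(G).$$
For a vertex $w$ of degree $d$ in $H$, we have
$$s(H)^2-d+\frac{|H|}{2}-\frac14=e(H-w)-\frac{(|H|-1)^2}{4}\le(s(H)+\lambda)^2 .$$
The inequality follows from maximality if $H-w$ is dense, and is trivial otherwise. Rearranging gives $d\ge|H|/2-2\lambda s(H)-\lambda^2-1/4$, and $\lambda^2<1/4$.
\end{proof}

The second lemma says that either a largest neighborhood or the set of vertices of highest degree has small diameter.

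\begin{lemma}\label{lem:close}
Let $G$ be a dense graph on $n$ vertices, and let $m:=\lceil n/2-s(G)\rceil$. There is a set $A$ of at least $n-m$ vertices whose pairwise distances in $G$ are at most three.
\end{lemma}

\begin{proof}
Write $s=s(G)$. We have $1\le m\le n/2$, since $s^2\ge3/4$ when $n$ is odd. Hence $0\le n/2-m\le s$, which gives $2e(G)=n^2/2+2s^2\ge m^2+(n-m)^2$.

Label the vertices $v_1,\dots,v_n$ so that their degrees satisfy $d_1\le\dots\le d_n$. If $d_n\ge n-m$, take $A:=N(v_n)$. Otherwise,
$$m^2+(n-m)^2\le 2e(G)\le md_m+md_{2m}+(n-2m)(n-m),$$
which simplifies to $d_m+d_{2m}\ge n$. As $d_{2m}<n-m$, it follows that $d_m>m$.

Take $A:=\{v_m,\dots,v_n\}$, and suppose that $x,y\in A$ have no common neighbor. Then $N(x)\cup N(y)$ has more than $2m$ elements, so it contains some $v_j$ with $j>2m$, say $v_j\in N(x)$. Since $d(v_j)+d(y)\ge d_{2m}+d_m\ge n$, the vertices $v_j$ and $y$ are equal, are adjacent, or have a common neighbor. So $y$ is within distance three of $x$.
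\end{proof}

\section{Odd cycles through pairs of edges}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $n$ and $e$, let $s:=\sqrt{e-n^2/4}$ and $a:=n/2+s$. By \eqref{eq:target}, we must show that $f(n,e,C_{2k+1})=a^2/2+o(n^2)$.

For the upper bound, let $q:=\lceil n/2+\sqrt{s^2+n/2}\,\rceil$, which is at most $n$ because $e\le\binom n2$. Disjoint cliques of orders $q$ and $n-q$ have $n^2/4+(q-n/2)^2-n/2\ge e$ edges in total. Make each clique rainbow, using the same $\binom q2$ colors for both. Every cycle is then rainbow, and $q\le a+\sqrt n+1$ gives $\binom q2\le a^2/2+O(n^{3/2})$.

For the lower bound, fix $0<\eps<1$. From now on, implicit constants depend only on $k$ and $\eps$, and $n$ is large in terms of $k$ and $\eps$.

\begin{claim*}
Every dense $n$-vertex graph $G$ with
\begin{equation}\label{eq:delta}
\delta(G)\ge\frac n2-(1-\eps)s(G)-\frac12
\end{equation}
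has a compatible set of at least $a(G)^2/2-O(n^{3/2})$ edges.
\end{claim*}

The claim implies the lower bound. Indeed, let $G$ have $n$ vertices and at least $e$ edges, and let $H$ be given by Lemma~\ref{lem:degree}. Then $|H|\ge a(H)\ge(1-\eps)a\ge(1-\eps)n/2$, so $H$ is large and the claim applies to it. Any coloring of $G$ with all copies of $C_{2k+1}$ rainbow therefore uses at least
$$\frac{(1-\eps)^2a^2}{2}-O(n^{3/2})\ge\frac{a^2}{2}-\eps n^2-O(n^{3/2})$$
colors, and $\eps$ was arbitrary.

It remains to prove the claim. Let $e,s,a,\delta$ now denote the parameters of the graph $G$ in the claim. By \eqref{eq:delta} and $s<n/2$, we have $\delta\ge(\eps n-1)/2$. In particular, paths of bounded length can be extended greedily.

\medskip

\noindent{\bf \underline{Case 1.}} Every path of length $2k-3$ is contained in a $C_{2k+1}$.

Take $A$ and $m$ from Lemma~\ref{lem:close}, and consider two edges meeting $A$. If they share a vertex, they form a path of length two. If not, they form a path of length at most five together with a shortest path between them. In both cases we can extend this path to length $2k-3\ge5$ and then close it into a $C_{2k+1}$. So the edges meeting $A$ form a compatible set. By \eqref{eq:target}, their number is at least $e-\binom m2\ge a^2/2-O(n)$.

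\medskip

\noindent{\bf \underline{Case 2.}} Some path $P$ of length $2k-3$ is contained in no $C_{2k+1}$.

Let $x$ and $y$ be the ends of $P$. No path of length four from $x$ to $y$ has all its inner vertices outside $P$. Thus, in $G-V(P)$, the vertices adjacent to both $x$ and $y$ have pairwise disjoint neighborhoods. Each of these neighborhoods has size at least $\delta-2k=\Omega(n)$, so there are only $O(1)$ such vertices. Let $S$ consist of these vertices and $V(P)$, so that $|S|=O(1)$.

Put $t:=\delta-|S|$, and choose sets $X\subseteq N(x)\setminus S$ and $Y\subseteq N(y)\setminus S$ of size $t$. They are disjoint, and the absence of paths of length four implies that
\begin{equation}\label{eq:split}
\text{no vertex outside $S$ has neighbors in both $X$ and $Y$.}
\end{equation}
Hence each vertex outside $S$ has at most $t$ neighbors in $X\cup Y$, and has degree at most $n-t$. The first bound shows that the degrees of the vertices in $X\cup Y$ sum to at most $nt+O(n)$. Using the second for the other $n-2t$ vertices, we obtain
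$$2e\le nt+(n-2t)(n-t)+O(n),\qquad\text{that is,}\qquad s^2\le\Big(\frac n2-t\Big)^2+O(n).$$
On the other hand, $0\le n/2-t\le(1-\eps)s+O(1)$ by \eqref{eq:delta}. So $s^2\le(1-\eps)^2s^2+O(n)$, and therefore
$$s=O(\sqrt n),\qquad t=\frac n2-O(\sqrt n).$$
It now suffices to find a compatible set of $n^2/8-O(n^{3/2})$ edges.

Every vertex of $G$, including those in $S$, has at least $\delta-(n-2t)=t-O(\sqrt n)$ neighbors in $X\cup Y$. Assign each vertex to one of $X$ and $Y$ in which it has at least $n/5$ neighbors. Since $e>n^2/4$, the graph $G$ is not bipartite, so the ends of some edge $uv$ are assigned to the same set. By symmetry, assume that this set is $X$.

Let $G':=G-(S\cup\{u,v\})$, and let $Z$ be the set of vertices of $G'$ with a neighbor in $X$. (The sets $Z$ and $X$ may overlap.) By \eqref{eq:split}, a vertex of $Z$ has no neighbor in $Y$, so
\begin{equation}\label{eq:full}
\text{each vertex of $Z$ is adjacent to all but $O(\sqrt n)$ vertices of $X$.}
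\end{equation}
Fix $p\in Z$, put $A:=(N(p)\cap X)\setminus\{u,v\}$, and let $F$ be the set of edges of $G'-p$ that meet $A$. Then
$$|F|\ge\frac12|A|\,(\delta-|S|-3)\ge\frac{n^2}{8}-O(n^{3/2}).$$

We show that $F$ is compatible. First, any two edges of $F$ lie on a path in $G'$ of length two or four with both ends in $Z$. If they are disjoint, write them as $zw$ and $z'w'$ with $w,w'\in A$, and take $zwpw'z'$. If they share a vertex of $A$, they already form such a path. If they share a vertex outside $A$, their other ends lie in $A$, and we add one edge of $G'$ at each end.

By \eqref{eq:full}, we can lengthen this path in $G'$ by two edges at a time, stepping from an end in $Z$ to a new vertex of $X$ and then to a new vertex of $Z$. As $2k-4\ge4$, we reach a path $Q$ of length exactly $2k-4$, with ends $z_1,z_2\in Z$. Again by \eqref{eq:full}, the vertices $z_1$ and $u$ have at least $n/5-O(\sqrt n)$ common neighbors, and so do $z_2$ and $v$. Choose distinct common neighbors $r_1$ and $r_2$ of these two pairs outside $V(Q)\cup\{u,v\}$. The path $z_1r_1uvr_2z_2$ has length five and closes $Q$ into a $C_{2k+1}$ containing both edges. This proves the claim, and with it the theorem.
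\end{proof}

The hypothesis $k\ge4$ enters once in each case, through $2k-3\ge5$ and $2k-4\ge4$. It cannot be removed: at intermediate densities, a chain of five cliques needs quadratically fewer colors for $C_7$ than two cliques do (see \cite[Theorem 1]{SZ}).

\begin{thebibliography}{9}

\bibitem{BCM}
M.~Buci\'c, K.~Chen, and J.~Ma,
On a maximal anti-Ramsey conjecture of Burr, Erd\H{o}s, Graham, and S\'os,
arXiv:2603.18952, 2026.

\bibitem{BEGS}
S.~A.~Burr, P.~Erd\H{o}s, R.~L.~Graham, and V.~T.~S\'os,
Maximal antiramsey graphs and the strong chromatic number,
\emph{J. Graph Theory} 13 (1989), 263--282.

\bibitem{ESS}
P.~Erd\H{o}s, M.~Simonovits, and V.~T.~S\'os,
Anti-Ramsey theorems,
in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 633--643.

\bibitem{KN}
N.~Khad\v{z}iivanov and V.~Nikiforov,
Solution of a problem of P.~Erd\H{o}s about the maximum number of triangles with a common edge in a graph,
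\emph{C. R. Acad. Bulgare Sci.} 32 (1979), 1315--1318.

\bibitem{Ramsey}
F.~P.~Ramsey,
On a problem of formal logic,
\emph{Proc. London Math. Soc.} (2) 30 (1930), 264--286.

\bibitem{Shahab}
A.~Shahab,
The Burr--Erd\H{o}s--Graham--S\'os conjecture for the seven-cycle,
arXiv:2609.38286, 2026.

\bibitem{SZ}
C.~Shen and L.~Zhang,
The exact maximal anti-Ramsey function for odd cycles of length at least seven,
arXiv:2612.32958, 2026.

\end{thebibliography}

\end{document}
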